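\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\pl}{\partial}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Dom}{\operatorname{Dom}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Optimal regularity for a resonance-free region]
{The optimal regularity for an exponential resonance-free region on conformally compact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a conformally compact manifold with Lipschitz compactification, we continue the high energy resolvent analytically to an exponentially thin neighbourhood of the critical line. Nothing is assumed about trapping, and the curvature at infinity may vary. On surfaces, Dini continuity of the metric suffices in the interior. Counterexamples show that the Lipschitz condition is sharp in dimensions at least three, and that the Dini condition is sharp in dimension two.
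\end{abstract}
\maketitle

\section{Introduction}

In this note we determine how regular a conformally compact metric has to be for its high energy resonances to stay outside an exponentially thin neighbourhood of the critical line.

Let $X$ be the interior of a smooth compact connected manifold $\bar X$ of dimension $n+1\geq2$ with non-empty boundary, and let $x\leq 1$ be a boundary defining function. We consider metrics $g=x^{-2}\bar g$, where $\bar g$ is a continuous Riemannian metric on $\bar X$. We always assume that, in some collar of the boundary, $\bar g$ is locally Lipschitz in $\{x>0\}$ and
\begin{equation}\label{H}
|\pl\bar g|\leq Cx^{\gamma-1}\quad\text{for some }\gamma\in(0,1].
\end{equation}
Every Lipschitz metric $\bar g$ on $\bar X$ satisfies this. The asymptotically hyperbolic manifolds are those for which $\bar g$ is smooth and $|dx|_{\bar g}=1$ on $\pl\bar X$; we impose neither condition. The Laplacian $\Delta_g\geq0$ is defined by its quadratic form on $H^1(X)$, and
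\[R(s):=(\Delta_g-s(n-s))^{-1},\qquad \Re s>\tfrac n2,\quad \Im s\neq0.\]

For asymptotically hyperbolic manifolds, $R(s)$ was continued meromorphically by Mazzeo and Melrose \cite{MM}. Guillarmou \cite{G}, using an estimate of Cardoso and Vodev \cite{CV}, proved that $x^{1/2}R(s)x^{1/2}$ is analytic in a region
\begin{equation}\label{region}
\{s\in\cc;\ |\Im s|>C_2,\ \Re s>\tfrac n2-e^{-C_1|s|}\}.
\end{equation}
This is the analogue of Burq's Euclidean theorem \cite{Bu}, and stable trapping prevents any improvement of the shape of the region. Larger regions have since been obtained under dynamical assumptions: see Melrose, S\'a Barreto and Vasy \cite{MSV} and Vasy \cite{Va}. For smooth metrics with variable curvature at infinity, the continuation is due to Borthwick \cite{Bo}, and S\'a Barreto and Wang \cite{SW} treated high energies when trapping is absent or normally hyperbolic.

Less is known for rough coefficients. Shapiro \cite{Sh} obtained an exponential region for Lipschitz wave speeds in Euclidean space. Below Lipschitz regularity the known exponents are superlinear in the frequency $\la$; see Vodev \cite{Vo} for H\"older potentials. In the plane, Logunov, Malinnikova, Nadirashvili and Nazarov \cite{LMNN} proved unique continuation estimates with exponent $\la\sqrt{\log\la}$ for real potentials bounded by $\la^2$, and Kukavica and Xu \cite{KX} showed that the logarithm is needed in that class.

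A \textsl{modulus} is a bounded continuous non-decreasing function $\omega>0$ on $(0,\infty)$ with $\omega(0+)=0$ and $\omega(r)/r$ non-increasing. It is \textsl{Dini} if $\int_0^1\omega(r)dr/r<\infty$. We call it \textsl{regular} if $\omega(r)r^{-1/20}$ is non-increasing.

\begin{theo}\label{main}
Let $(X,g)$ satisfy \eqref{H}. Suppose that $g$ is locally Lipschitz on $X$, or that $n=1$ and $g$ is locally Dini continuous on $X$. Then for every $\delta>0$ there exist $C_1,C_2>0$ such that $x^\delta R(s)x^\delta$ extends analytically from $\{|\Im s|>C_2,\ \Re s>\frac n2\}$ to \eqref{region}, and
\[\|x^\delta R(s)x^\delta\|_{L^2\to H^1}\leq e^{C_1|s|}\]
in that region.
\end{theo}

The proof uses no parametrix and no model operator. We show that, under \eqref{H}, the conclusion is equivalent to the absence of very accurate quasimodes:
\begin{itemize}
\item[(Q)] for every compact $K\subset X$ there is $C$ such that $\|v\|\leq e^{C\la}\|(\Delta_g-\la^2)v\|$ for all $\la\geq C$ and all $v\in\Dom(\Delta_g)$ supported in $K$.
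\end{itemize}
A multiplier estimate in the manner of \cite{CV} turns (Q) into a resolvent bound. We then conjugate by the outgoing phase, as in \cite{Va}, and prove a radiation estimate with a growing weight, a relative of the red-shift estimates of \cite{DR,W}. After that a Neumann series crosses the critical line, as it does in \cite{G}. For Lipschitz metrics, (Q) follows from the three-ball inequality. For Dini metrics on surfaces we prove a Carleman estimate whose weight depends on the function being estimated.

The regularity assumed in the interior is the best possible.

\begin{theo}\label{sharp}
Let $\omega$ be a modulus. Suppose that $n\geq2$ and $\omega(r)/r\to\infty$ as $r\to0$, or that $n=1$ and $\omega$ is regular and not Dini. Then there is a metric on $\rr\times\TT^n$, smooth and asymptotically hyperbolic with curvature $-1$ outside a compact set, and with local modulus of continuity $C\omega$, such that $x^\delta R(s)x^\delta$ has no analytic extension to \eqref{region} for any $\delta,C_1,C_2$. More precisely, for a suitable compact set $K$, the operator $1_KR(s)1_K$ extends meromorphically to a region \eqref{region} and has poles $s_j$ with
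\[|s_j|\to\infty,\qquad 0\leq\tfrac n2-\Re s_j\leq e^{-j|s_j|}.\]
\end{theo}

For instance, the exponential region is lost for log-Lipschitz metrics in dimension three, and for the modulus $(\log\frac1r\,\log\log\frac1r)^{-1}$ on surfaces. For $n\geq2$ we alternate between modes in two directions, an idea going back to Pli\'s \cite{Pl} and Miller \cite{Mi}. For $n=1$ we lower the decay rate of a wave step by step along a Cantor set, in the spirit of the distortion examples of \cite{As}, and insert phase vortices at the last step. The closest planar counterexamples that we know, \cite{Me} and \cite{KX}, concern bounded potentials.

Two restrictions remain on surfaces. The necessity of the Dini condition is proved for regular moduli only, and we do not know whether \eqref{H} can be weakened to H\"older continuity up to the boundary.

Section 2 contains the estimates near infinity and Section 3 those in the interior. The quasimodes are constructed in Section 4, and the theorems are proved in Section 5. Unmarked norms are $L^2$ norms. The notation of Sections 3 and 4 is local to each of them.

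\section{Estimates near infinity}

Near the boundary put $r=-\log x$, $\rho=|dr|_g^{-2}$ and $\tilde g=g/\rho$. Gradients there refer to $\tilde g$, and we write $w_r=\nabla r\cdot\nabla w$, $\nabla'w=\nabla w-w_r\nabla r$ and $|w|_1=|w|+|\nabla w|$. The metric $\hat g=x^2\tilde g$ satisfies \eqref{H} and $|dx|_{\hat g}=1$. The formula for a conformal change gives $\Hess r=\tilde g-dr^2-x^{-1}\Hess_{\hat g}x$. Hence
\[|\nabla r|=1,\qquad \Hess r=\tilde g-dr^2+O(x^\gamma),\qquad |\nabla\rho|=O(x^\gamma).\]
Let $dm=x^ndvol_{\tilde g}$, and let $L=-\Delta_{\tilde g}-n\nabla r\cdot\nabla$ be the $dm$-divergence of the gradient. Then $Lr=O(x^\gamma)$ and
\begin{equation}\label{conj}
-\rho x^{-n/2}(\Delta_g-z)x^{n/2}=L+z\rho-\tfrac{n^2}4+B,
\end{equation}
where $B$ has order one and coefficients $O(x^\gamma)$. Multiplication by $x^{-n/2}$ identifies the $L^2$ and $H^1$ spaces of $g$ with those of $dm$.

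Let $\mu>0$ be locally Lipschitz with $|\nabla\mu|\leq C\mu$. Let $w\in H^2_{loc}$ be supported in the collar, with $\mu(|\nabla w|^2+|Lw|^2)$ integrable. Then
\begin{equation}\label{rellich}
\begin{split}
-2\Re\int\mu\bar w_rLw\,dm=\int\Big(&\mu_r|w_r|^2+(2\mu-\mu_r)|\nabla'w|^2\\
&+O(\mu x^\gamma+|\nabla'\mu|)|\nabla w|^2\Big)dm.
\end{split}
\end{equation}
Indeed, the left side is the integral of $2\Re(\bar w_r\nabla\mu\cdot\nabla w)+2\mu\Hess r(\nabla w,\nabla\bar w)+\mu(|\nabla w|^2)_r$, and one integrates the last term by parts. Only first derivatives of the metric occur, and a cutoff in $r$ justifies the computation at infinity.

\begin{lem}\label{carlinf}
For each sufficiently small $\delta\in(0,\gamma/8)$ there are $r_0,C$ with the following property. Let $\la\geq C$, $0<\eps\leq1$, $0\leq\tau\leq\la^{3/2}$ and $\varphi=-\tau x^{2\delta}$. If $u\in\Dom(\Delta_g)$ is supported in $\{r\geq r_0\}$, then
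\[\|x^\delta e^\varphi|u|_1\|\leq\la^C\big(\|x^{-\delta}e^\varphi(\Delta_g-\la^2-i\eps)u\|+\eps^{1/2}\|u\|_{H^1}\big).\]
\end{lem}
\textsl{Proof}: put $w=e^\varphi x^{-n/2}u$, $\psi=\varphi_r=2\delta\tau x^{2\delta}$ and $V=\la^2\rho-n^2/4+\psi^2$. We have $V\geq c(\la^2+\psi^2)$ with $c>0$ independent of $\delta$. By \eqref{conj}, the function $F=-\rho e^\varphi x^{-n/2}(\Delta_g-\la^2-i\eps)u$ satisfies
\[F=Lw-2\psi w_r+Vw+2\delta\psi w+i\eps\rho w+O(x^\gamma)(|\nabla w|+(1+\psi)|w|).\]
Take
\[\theta=x^{2\delta}+\frac{4\delta\psi^2}{c(\la^2+\psi^2)},\qquad \mu(r)=\exp\Big(-\int_r^\infty\theta\Big).\]
Then $\la^{-C}\leq\mu\leq1$, and $\theta\leq1$ if $\delta$ is small and $r_0$ is large. Since $V_r=-4\delta\psi^2+O(\la^2x^\gamma)$, formula \eqref{rellich} and an integration by parts show that $-2\Re\int\mu\bar w_rF\,dm$ is the integral against $\mu\,dm$ of
\begin{multline*}
(\theta+4\psi)|w_r|^2+(2-\theta)|\nabla'w|^2+(\theta V-4\delta\psi^2)|w|^2-4\delta\psi\Re(w\bar w_r)\\
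+O(x^\gamma)(|\nabla w|^2+V|w|^2)+O(\eps|w||w_r|).
\end{multline*}
Now $\theta V-4\delta\psi^2\geq x^{2\delta}V$. Also $4\delta\psi|w||w_r|\leq4\psi|w_r|^2+\delta^2\psi|w|^2$ and $\delta^2\psi\leq x^{2\delta}V/2$. So the first line is at least $\frac12x^{2\delta}(|\nabla w|^2+V|w|^2)$, which absorbs the $O(x^\gamma)$ term for large $r_0$. The Cauchy--Schwarz inequality completes the proof.\qed\\

Fix such $\delta$ and $r_0$. Let $X_j=\{r\leq r_0+j\}$, and let $\chi(r)\in[0,1]$ be smooth, equal to $0$ on $X_0$ and to $1$ outside $X_1$. We study $P=\Delta_g-ib$ in two cases:
\begin{itemize}
\item[(A)] $b=0$ and (Q) holds;
\item[(B)] $b$ is the characteristic function of a compact set containing $X_2$.
\end{itemize}

\begin{prop}\label{lap}
In both cases, for large $\la$ and $z=\la^2+i\eps$ with $0<\eps\leq1$, the function $u=(P-z)^{-1}f$ satisfies $\|x^\delta|u|_1\|\leq e^{C\la}\|x^{-\delta}f\|$.
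\end{prop}
\textsl{Proof}: put $E=\|x^{-\delta}f\|+|\langle f,u\rangle|^{1/2}$. Pairing the equation with $u$ gives $\eps\|u\|^2+\|bu\|^2\leq E^2$ and $\eps\|u\|^2_{H^1}\leq C\la^2E^2$. Caccioppoli's inequality gives $\|u\|_{H^1(X_1)}\leq C(\la\|u\|_{L^2(X_2)}+E)$. Lemma \ref{carlinf}, applied to $\chi u$, therefore yields
\begin{equation}\label{ext}
\|x^\delta e^\varphi|u|_1\|_{L^2(X\setminus X_1)}\leq\la^C\big(E+e^{\varphi(r_0+1)}\|u\|_{L^2(X_2)}\big).
\end{equation}
In case (B) we have $\|u\|_{L^2(X_2)}\leq E$, and we take $\tau=0$. In case (A) we apply (Q) to a cutoff of $u$ and then use \eqref{ext}:
\[\|u\|_{L^2(X_2)}\leq e^{C\la}\big(E+\|u\|_{H^1(X_3\setminus X_2)}\big)\leq e^{C'\la}\big(e^\tau E+e^{-c\tau}\|u\|_{L^2(X_2)}\big).\]
The last term is absorbed if $\tau$ is a large multiple of $\la$. In both cases $\|x^\delta|u|_1\|\leq e^{C\la}E$, and we conclude with $|\langle f,u\rangle|\leq\|x^{-\delta}f\|\,\|x^\delta u\|$.\qed\\

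We next remove the outgoing oscillation. Averaging values of $\rho$ with a partition of unity at unit scale gives a smooth $\rho_0\geq c$ with $|\rho-\rho_0|+|\nabla\rho_0|+|L\rho_0|=O(x^\gamma)$. For $|z-\la^2|\leq2$ and $\la$ large, set
\[\sigma_z=(z\rho_0-n^2/4)^{1/2},\qquad S_z=\chi(r)r\sigma_z,\qquad P_z=e^{-iS_z}(P-z)e^{iS_z}.\]
We have $\Im\sigma_z=O(1/\la)$, so that $|e^{\pm iS_z}|\leq x^{-\delta}$. Moreover $\nabla\Im\sigma_z=O(x^\gamma)$, and $\Im\sigma_z\geq c\Im z/\la$ if $\Im z>0$. Outside $X_1$ we have $\nabla S_z=\sigma_z\nabla r+O(\la rx^\gamma)$ and $LS_z=O(\la rx^\gamma)$. Thus, for $v=x^{n/2}V$, formula \eqref{conj} becomes
\begin{equation}\label{conj2}
-\rho x^{-n/2}P_zv=LV+2i\sigma_zV_r+B_zV\qquad\text{outside }X_1.
\end{equation}
Here $B_z$ has order one, and its coefficients are holomorphic in $z$ and $O(\la^2x^{\gamma/2})$. Define
\[\|v\|_*=\|x^{2\delta}|v|_1\|+\|x^{-\delta}V_r\|_{L^2(X\setminus X_2,dm)}.\]
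On $X_2$, the operator $P_z-P_{z'}$ has order one and coefficients $O(\la^C|z-z'|)$. Hence \eqref{conj2} and Cauchy's estimates give, for $z,z'$ within distance $1$ of $\la^2$,
\begin{equation}\label{diff}
\|x^{-\delta}(P_z-P_{z'})v\|\leq\la^C|z-z'|\,\|v\|_*.
\end{equation}

\begin{prop}\label{rad}
Let $z$ be as in Proposition \ref{lap} and $G_z=e^{-iS_z}(P-z)^{-1}e^{iS_z}$. Then $\|G_zh\|_*\leq e^{C\la}\|x^{-\delta}h\|$, with $C$ independent of $\eps$.
\end{prop}
\textsl{Proof}: let $\|x^{-\delta}h\|=1$ and $v=G_zh$. As $|e^{iS_z}|\leq1$, Proposition \ref{lap} gives $\|x^{2\delta}|v|_1\|\leq e^{C\la}$. Put $w=\chi(r-1)V$ and $F=Lw+2i\sigma_zw_r$. By \eqref{conj2}, $\|x^{-\delta}F\|\leq e^{C\la}$. For large $R$ we use \eqref{rellich} with
\[\mu=\exp\big(2\delta\min(r,R)-2(r-R)_+\Im\sigma_z\big)\leq x^{-2\delta}.\]
The integrability condition holds because $e^{iS_z}v\in H^1$. For $r>R$ we have $\nabla\mu/\mu=-2\Im\sigma_z\nabla r+O(rx^\gamma)$. The term $2i\sigma_zw_r$ contributes $4\mu\Im\sigma_z|w_r|^2$. Dropping the tangential term, we get
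\[2\delta\int_{r<R}\mu|w_r|^2+2\int_{r>R}\mu\Im\sigma_z|w_r|^2\leq2\int\mu|F||w_r|+C\int x^{4\delta}|\nabla w|^2.\]
Consequently
\[\delta\int_{r<R}x^{-2\delta}|w_r|^2\leq e^{C\la}+\frac{C\la}{\eps}\int_{r>R}x^{-2\delta}|F|^2.\]
Let $R\to\infty$ with $\eps$ fixed.\qed

\section{Estimates in the interior}

Here we prove (Q) under the hypotheses of Theorem \ref{main}. Most of the work concerns surfaces, and $z$ now denotes a complex coordinate.

A Dini modulus $\omega$ is dominated by $\sup_{t\geq1}t^{-1/20}\omega(tr)$. This modulus is regular, and it is Dini because it is at most $\sum_{j\geq0}2^{-j/20}\omega(2^{j+1}r)$. So we fix a regular Dini modulus $\omega$. For a disc $D$, let $f_D$ be the mean of $f$ and $\|f\|_D=(|D|^{-1}\int_D|f|^4)^{1/4}$. For $\ell\geq0$ put
\[[f]_\ell=\sup\{\|f-f_D\|_D/\omega(r);\ D\text{ has radius }r\geq\ell\}.\]
Let $\mathcal C=\pl_{\bar z}^{-1}$ and $\mathcal S=\pl_z\mathcal C$ be the Cauchy and Beurling transforms. Uniformly in $\ell$, we have
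\begin{gather}
[f_1f_2]_\ell\leq C(\|f_1\|_\infty[f_2]_\ell+\|f_2\|_\infty[f_1]_\ell),\qquad [\mathcal Sf]_\ell\leq C[f]_\ell,\label{camp}\\
\|f\|_D\leq C[f]_\ell\int_0^{r_1}\omega(r)\frac{dr}r+Cr_1^{-1/2}\|f\|_{L^4},\label{dini}
\end{gather}
for $f\in L^4(\cc)$, any $r_1>0$ and any disc $D$ of radius at least $\ell$. The product bound is elementary, and \eqref{dini} follows by comparing the means over the discs $2^jD$. The bound for $\mathcal S$ is Peetre's argument \cite{Pe}. The part $(f-f_{2D})1_{2D}$ is handled by the $L^4$ boundedness of $\mathcal S$. The transform of the rest oscillates on $D$ by at most $C\sum_{j\geq1}2^{-j}\|f-f_{2D}\|_{2^jD}\leq C[f]_\ell\,\omega(r)$.

The next proof adapts the similarity principle of Carleman, Bers and Vekua. The idea of recovering a real function from its complex gradient along a ray, in the presence of an exponential weight, appears in \cite{LMNN}.

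\begin{prop}\label{carl}
Let $\rho$ be real, bounded and compactly supported, with $[\rho]_0<\infty$, and let $\Omega$ be a disc. There is $C$ such that, for $\la\geq1$, $\tau\geq C\la$ and $u\in H^2$ compactly supported in $\Omega$,
\[\|e^{-\tau\Re z}u\|\leq Ce^{2\la}\|e^{-\tau\Re z}f\|,\qquad f=4u_{z\bar z}+\la^2\rho u.\]
\end{prop}
\textsl{Proof}: we may assume that $u$ is smooth and real, and that $\Omega$ contains the $1$-neighbourhood of the support of $\rho$. Put
\[\ell=1/\tau,\qquad\omega_0=\omega(\ell),\qquad\alpha=\la^2/\tau,\qquad\eta=\la^2/\tau^2.\]
We shall choose a constant $M$, then $M'\geq M$, and finally take $\eta$ small in terms of $M'$. The constants $C$ below do not depend on $M$ or $M'$. Let $\flat$ denote convolution with a standard mollifier of radius $\ell$, and set
\[m=M\alpha(|\rho-\rho^\flat|+\omega_0).\]
Then $|\nabla\rho^\flat|\leq C\tau\omega_0$ and $m\leq CM\alpha$. Also $\|m\|_D\leq CM\alpha\omega_0$ for all discs of radius at least $\ell$.

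\textsl{Step 1: the weight.} Let $\mathcal K$ be the set of functions $q$ supported in $\bar\Omega$ with $|q|\leq M'\alpha$ and $[q]_\ell\leq M'\alpha$. It is convex and weakly compact in $L^4$. Fix $\eps>0$. For $q\in\mathcal K$ define successively
\begin{gather*}
p=\tau+(\mathcal Sq)^\flat,\qquad q_0=-\frac{\la^2\rho^\flat}{4p},\qquad Z=u_z-\bar q_0u,\\
R=Z_{\bar z}-q_0Z-\frac f4,\qquad q_1=\frac{R\bar Z}{|Z|\max(|Z|,|R|/m)+\eps}.
\end{gather*}
By \eqref{camp} and \eqref{dini}, $\|\mathcal Sq\|_D\leq CM'\alpha$ for all discs of radius at least $\ell$. This is where the Dini condition enters. It follows that $|p-\tau|+[p]_\ell\leq CM'\alpha$, and we also have $|\nabla p|\leq CM'\alpha\tau\omega_0$. For small $\eta$ we deduce
\begin{equation}\label{q0}
|q_0|+[q_0]_\ell\leq C\alpha,\qquad|\nabla q_0|\leq C\la^2\omega_0.
\end{equation}
Since $|q_1|\leq m$, we have $|q_1|+[q_1]_\ell\leq CM\alpha$. So $q\mapsto q_0+q_1$ maps $\mathcal K$ to itself if $M'=C(1+M)$. Weak convergence of $q$ implies pointwise convergence of $p$ and $\nabla p$, hence strong convergence of $q_0+q_1$. Schauder's theorem gives a fixed point $q=q_0+q_1$. For this $q$ put
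\[\Phi=\tau z+\mathcal Cq,\qquad a=e^{-\Phi}Z.\]
Then $a\in H^1_0(\Omega)$ and
\begin{equation}\label{dbar}
a_{\bar z}=e^{-\Phi}(f/4+R-q_1Z).
\end{equation}

\textsl{Step 2: recovering $u$ from $Z$.} As $u$ is real, its derivative in the direction $\Re z$ is $2\Re Z+2u\Re q_0$. Integrating, we find
\begin{gather*}
u(z)=2\Re\Big(e^{\Phi(z)}\int_0^\infty e^{\Lambda(t)}a(z-t)\,dt\Big),\\
\Lambda(t)=\Phi(z-t)-\Phi(z)+2\int_0^t\Re q_0(z-t')\,dt'.
\end{gather*}
Let $D$ be the disc of centre $z$ and radius $\ell+t$. The bounds of Step 1 give
\begin{gather*}
\|\Phi_z-\tau\|_D+\|\Phi_{\bar z}\|_D\leq CM'\alpha,\\
\|\Phi_z-p(z)\|_D+\|\Phi_{\bar z}-q_0(z)\|_D\leq CM'\alpha\omega_0(1+\tau t).
\end{gather*}
By Morrey's inequality and \eqref{q0}, for small $\eta$,
\[|\Lambda(t)+\tau t|\leq\tfrac12(1+\tau t),\qquad|\Lambda(t)+t(p-\bar q_0)(z)|\leq\omega_0(1+\tau t)^2.\]
Thus $|e^{\Lambda(t)}|\leq2e^{-\tau t/2}$, and $e^{\Lambda(t)}$ differs from $e^{-t(p-\bar q_0)(z)}$ by at most $2\omega_0(1+\tau t)^2e^{-\tau t/2}$. In the integral we replace $a(z-t)$ by $a(z)$, and then the first exponential by the second. This shows that
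\begin{equation}\label{off}
u=2\Re\frac Z{p-\bar q_0}+u_1,\qquad|u_1|\leq C\frac{\omega_0|Z|}\tau+C\frac{|e^\Phi|H}{\tau^2}
\end{equation}
almost everywhere, where $H(z)=\tau\int_0^\infty e^{-\tau t/2}|\nabla a(z-t)|\,dt$. Note that $\|H\|\leq2\|\nabla a\|$.

\textsl{Step 3: absorption.} From $u_{\bar z}=\bar Z+q_0u$ we compute
\[R=-(\la^2\rho/4+|q_0|^2)u-2\Re(q_0Z)-(\bar q_0)_{\bar z}u.\]
The function $\la^2\rho^\flat/4+|q_0|^2=-q_0(p-\bar q_0)$ is real. Therefore the leading terms cancel when we insert \eqref{off}, and
\[R=-\tfrac14\la^2(\rho-\rho^\flat)u-(\bar q_0)_{\bar z}u-(\la^2\rho^\flat/4+|q_0|^2)u_1.\]
By \eqref{q0} and \eqref{off},
\[|R|\leq C_0\alpha(|\rho-\rho^\flat|+\omega_0)|Z|+C_0\eta|e^\Phi|H,\]
with $C_0$ independent of $M$. Take $M=2C_0$. Where $|R|>m|Z|$, we get $|R-q_1Z|\leq|R|\leq2C_0\eta|e^\Phi|H$. Elsewhere $|R-q_1Z|=\eps|R|/(|Z|^2+\eps)\leq m\sqrt\eps$. Since $\|\nabla a\|=2\|a_{\bar z}\|$, equation \eqref{dbar} gives
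\[\|\nabla a\|\leq8C_0\eta\|\nabla a\|+2\|e^{-\Phi}(|f|+m\sqrt\eps)\|_{L^2(\Omega)}.\]
The first term on the right is absorbed. By \eqref{off} and Poincar\'e's inequality, $\|e^{-\Phi}u\|\leq C\|\nabla a\|$. Finally $|\Phi-\tau z|\leq CM'\alpha\leq\la$ on $\Omega$. We replace $\Phi$ by $\tau z$ and let $\eps\to0$.\qed

\begin{lem}\label{three}
Under the hypotheses of Theorem \ref{main}, every point of $X$ has a bi-Lipschitz chart with the following property. For each coordinate ball $B$ with $8B$ relatively compact in the chart, there are $C,\theta>0$ such that
\[\|v\|_{L^2(2B)}\leq e^{C\la}\big(\|v\|_{L^2(B)}+\|f\|\big)^\theta\]
whenever $\la\geq1$, $v\in\Dom(\Delta_g)$, $f=(\Delta_g-\la^2)v$ and $\|v\|,\|f\|\leq1$.
\end{lem}
\textsl{Proof}: suppose first that $g$ is locally Lipschitz. We use the three-ball inequality \cite{ARRV}: if $A$ is symmetric, Lipschitz and uniformly elliptic, $\operatorname{div}(A\nabla U)=F$, and $B_1\Subset B_2\Subset B_3$ are concentric balls, then
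\[\|U\|_{L^2(B_2)}\leq C\big(\|U\|_{L^2(B_1)}+\|F\|_{L^2(B_3)}\big)^\theta\big(\|U\|_{L^2(B_3)}+\|F\|_{L^2(B_3)}\big)^{1-\theta},\]
with $C$ and $\theta\in(0,1)$ independent of $U$ and $F$. The function $U=e^{\la t}v$ solves $(\Delta_g-\pl_t^2)U=e^{\la t}f$. The inequality in $\rr^{n+2}$, with radii $1$, $3$ and $4$ times that of $B$, gives the claim.

Now let $n=1$ and let $g$ have modulus $\omega$ near the point. Choose coordinates centred there with $g(0)=|dz|^2$, and cut off $g-|dz|^2$ at a small scale $r_2$. The resulting metric $\rho_1|dz+\mu\,d\bar z|^2$ on $\cc$ has modulus $C\omega$ uniformly in $r_2$, and $\|\mu\|_\infty+\|\mu\|_{L^4}\to0$ as $r_2\to0$. The iterates $h_0=0$, $h_{j+1}=\mu(1+\mathcal Sh_j)$ converge in $L^4$ to some $h$. By \eqref{camp} and \eqref{dini}, the bounds $[h_j]_0\leq M$ and $\|\mathcal Sh_j\|_\infty\leq1/4$ propagate if we take $M$ large, then $r_1$ small, then $r_2$ small. So $z+\mathcal Ch$ is a bi-Lipschitz isothermal coordinate, with conformal factor $\rho=\rho_1|1+\mathcal Sh|^{-2}$. Bi-Lipschitz maps preserve the condition $[\rho]_0<\infty$. We call the new coordinate $z$. In it $v\in H^2_{loc}$.

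If $B=\{|z-z_0|<\varrho\}$, pass to $w=\varrho/(z-z_0)$. Cut off $v$ by a function supported in $\frac18<|w|<2$ and equal to $1$ for $\frac17\leq|w|\leq\frac43$. Cut off the conformal factor outside a larger annulus. We apply Proposition \ref{carl} with the four weights $e^{\pm\tau\Re w}$ and $e^{\pm\tau\Im w}$. At each point with $|w|\geq\frac12$, one of them is at least $e^{\tau/3}$. Estimating the commutators by Caccioppoli's inequality, we get
\[\|v\|_{L^2(2B)}\leq e^{C\la}(e^{2\tau}E+e^{-\tau/6}),\qquad E=\|v\|_{L^2(B)}+\|f\|,\]
for all $\tau\geq C\la$. Take $\tau=C\la+\frac14\log(2/E)$, or let $\tau\to\infty$ if $E=0$.\qed

\begin{prop}\label{Qholds}
Under the hypotheses of Theorem \ref{main}, condition \textup{(Q)} holds.
\end{prop}
\textsl{Proof}: it suffices to consider $v$ supported in $K$ with $\|v\|=1$ and $\|f\|\leq1$. Call an open set $U$ good if there are $C,\theta>0$ such that $\|v\|_{L^2(U)}\leq e^{C\la}\|f\|^\theta$ for all such $v$ and all $\la\geq1$. The union of the good sets is open and contains $X\setminus K$. It is also closed. Indeed, by Lemma \ref{three}, a good ball centred near a point of the closure can be doubled until it contains that point. Hence finitely many good sets cover $K$, and $1\leq e^{C\la}\|f\|^\theta$.\qed

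\section{Two families of quasimodes}

Let $g_0=dt^2+|dy|^2$ on $\rr\times\TT^n$, where $\TT=\rr/2\pi\mathbb Z$. We first show how to correct a real approximate solution by changing the metric.

\begin{lem}\label{exact}
Let $g$ be a smooth metric on an open subset of $\rr\times\TT^n$ with $g_0/2\leq g\leq2g_0$, and let $U$ be smooth and real. Put $E=(\Delta_g-\la^2)U$ and $A=(U^2+\la^{-2}|dU|_g^2)^{1/2}$. Suppose that on the support of $E$ we have $A>0$ and
\[|\pl^jg|\leq C_0\la^j,\qquad|\pl^jU|\leq C_0\la^jA,\qquad|\pl^jE|\leq\eta\la^{j+2}A\qquad(j\leq4),\]
and also $|dU|\geq\la A/C_0$ if $n\geq2$. If $\eta$ is small in terms of $C_0$, there are smooth $g'$ and $u$ with $\Delta_{g'}u=\la^2u$ and
\[u=(1+O(\eta))U,\qquad du=dU+O(\eta\la A),\qquad|g'-g|+\la^{-1}|\pl(g'-g)|=O(\eta).\]
The constants depend only on $C_0$ and $n$. In particular $g'-g$ has modulus $C\eta\,\omega/\omega(1/\la)$ for every modulus $\omega$.
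\end{lem}
\textsl{Proof}: let $G=E/(2\la^2A^2)$, extended by zero, and $u=U+U^2G$. Since $E-2|dU|^2G=2\la^2U^2G$, we have
\[(\Delta_g-\la^2)u=U\big(\la^2UG+2G\Delta_gU-4\langle dU,dG\rangle+U\Delta_gG\big).\]
As $|\pl^jG|\leq C\eta\la^j/A$ for $j\leq3$, this reads $\Delta_gu=\la^2(1+W)u$, where $|W|+\la^{-1}|\pl W|\leq C\eta$ and $W$ vanishes off the support of $E$. Set
\[g'=(1+W)^{1/n}g+\big(1+W-(1+W)^{1/n}\big)\frac{du^2}{|du|_g^2},\]
the last term being absent if $n=1$. This multiplies the volume form by $1+W$ and divides the gradient of $u$ by $1+W$. So $\Delta_{g'}u=\la^2u$.\qed

\begin{prop}\label{quasi}
Let $n$ and $\omega$ be as in Theorem \ref{sharp}. There is $C_*$ such that, for all $d\in(0,1]$ and $M\geq2$, there exist $\la\geq M$, a smooth metric $g$ and a non-zero $v\in C_0^\infty(\{|t|<d\})$ with
\[\|(\Delta_g-\la^2)v\|\leq e^{-M\la}\|v\|.\]
Here $g-g_0$ is supported in $\{|t|<d\}$, is bounded by $1/M$, and has modulus $C_*\omega$.
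\end{prop}

It is enough to construct on $\{|t|<d\}$ a smooth metric with modulus $C\omega$, uniformly as close to $g_0$ as we wish, and a solution of $\Delta_gu=\la^2u$, with $\la$ as large as we wish, such that
\begin{equation}\label{goal}
\|u\|_{L^2(|t|<d/4)}\geq\la^{-1},\qquad|u|+|du|\leq e^{-2M\la}\quad\text{for }d/4\leq|t|\leq d/2.
\end{equation}
Our metrics will also satisfy $|\pl g|\leq\la$. One then cuts off $u$ in $d/4<|t|<d/2$, and $g-g_0$ in $d/2<|t|<d$.

Both constructions are symmetric under $t\mapsto-t$, and we describe the side $t\geq0$. Write $\jp\xi=(1+\xi^2)^{1/2}$. Fix smooth non-decreasing functions $H_0,H_1$ equal to $1$ on $[\frac23,\infty)$, with $H_0$ odd and $H_1=0$ on $(-\infty,\frac13]$.\\

\textsl{Proof for $n\geq2$}: take $\ell$ small and a rational $\sigma\in[\omega(\ell)/2,\omega(\ell)]$. Let $\nu_j=(1+\sigma)^{j+1}=\jp{\xi_j}$ with $\xi_j>0$. Put $I_0=[-\ell,\ell]$ and $I_j=[j\ell,(j+1)\ell]$ for $1\leq j\leq d/\ell+1$. Let $\la\to\infty$ through values for which all the $\la\nu_j$ are integers. Define $\kappa_0(t)=\xi_1H_0(t/\ell)$, and for $j\geq1$ define $\kappa_j(t)>0$ by
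\[\jp{\kappa_j(t)}=\nu_j(1+\sigma)^{2H_1(t/\ell-j)-1}.\]
Thus $\kappa_j$ increases from $\xi_{j-1}$ to $\xi_{j+1}$ in the middle third of $I_j$. We take
\[g=dt^2+a_1(t)^{-2}dy_1^2+a_2(t)^{-2}dy_2^2+dy_3^2+\dots+dy_n^2,\qquad a_1a_2=1.\]
Let $\iota(j)=1$ for even $j$ and $\iota(j)=2$ for odd $j$. On $I_j$ we prescribe
\[a_{\iota(j)}^2\nu_j^2=1+\kappa_j^2-\kappa_j'/\la.\]
Within $\ell/3$ of $t=j\ell$, $j\geq1$, the two prescriptions are $a_{\iota(j-1)}=1+\sigma$ and $a_{\iota(j)}=(1+\sigma)^{-1}$, so they agree. For large $\la$ we have $a_1=1+O(\sigma)$ and $a_1'=O(\sigma/\ell)$, with absolute constants. Hence $g$ has modulus $C\omega$.

The function
\[U_j=c_j\exp\Big(-\la\int_{j\ell}^t\kappa_j\Big)\cos(\la\nu_jy_{\iota(j)})\]
solves $\Delta_gU_j=\la^2U_j$ within $\ell/3$ of $I_j$. Take $c_0=1$, and choose $c_j>0$ so that $U_{j-1}$ and $U_j$ have the same amplitude at $t=j\ell$. Let $U=\sum\chi_j(t)U_j$, where $\chi_j=1$ within $\ell/6$ of $I_j$ and $\chi_j$ is supported within $\ell/3$ of $I_j$.

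Near $t=j\ell$, the modes $U_{j-1}$ and $U_j$ decay at the rates $\la\xi_j>\la\xi_{j-1}>0$. So wherever one of them is being cut off, its amplitude is smaller than that of the other by a factor $e^{-c\la}$. For fixed $\ell$, Lemma \ref{exact} therefore applies with $\eta=O(e^{-c\la})$, and $\eta/\omega(1/\la)\to0$. Finally $\nu_j\geq1+j\sigma$ and $\sigma/\ell\to\infty$ as $\ell\to0$. So $\kappa_j$ is as large as we wish on $I_j\cap\{t\geq d/8\}$, which gives \eqref{goal}.\qed\\

\textsl{Proof for $n=1$}: fix an integer $k\geq900M/d^2$, and let $N\to\infty$ through multiples of $k$. Constants are independent of $k$ and $N$ unless they are written $C_k$. Put $\ell=2\pi/N$ and
\[\nu_m=1+(m+1)k/N=\jp{\xi_m},\qquad0\leq m\leq d/\ell,\]
with $\xi_m>0$. Then $(m+1)k/N\leq\xi_m\leq k$.

\textsl{Step 1: the scales.} Let
\[h_j=\Big(\frac27\Big)^j\frac\ell4,\qquad\mu_j=\frac k{4^jN^2},\qquad\eps_j=\frac{\mu_j}{h_j}=\Big(\frac78\Big)^j\frac{2k}{\pi N}.\]
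Regularity gives $\omega(h_{j+1})\geq\frac78\omega(h_j)$ and $\omega(h_0)\geq cN^{-1/20}$. So $\eps_j\leq\omega(h_j)$ for all $j$ when $N$ is large. Define
\[\kappa_0=k,\qquad\kappa_{j+1}=\max\big(\kappa_j-\omega(h_j),\tfrac34\kappa_j\big).\]
Since $\omega$ is not Dini, $\sum\omega(h_j)=\infty$. Hence $\kappa_j\leq4\omega(h_j)$ for some $j$. This inequality then persists, and $\kappa_{j+1}=\frac34\kappa_j$ from there on. So there is a first $J\geq1$ with $\kappa_J\leq\eps_J$. We increase $\kappa_J$ to $\eps_J$. For $j<J$ we still have
\[\tfrac34\kappa_j\leq\kappa_{j+1}\leq\kappa_j,\qquad\kappa_j-\kappa_{j+1}\leq\omega(h_j).\]
Put $\la=1/\mu_J$ and $w_j=h_j/\min(1,\kappa_j)$. Then
\[\la h_J\kappa_J=1,\qquad w_J=\la h_J^2,\qquad\la\nu_0\in\mathbb Z,\qquad\tfrac27\leq w_{j+1}/w_j\leq\tfrac8{21}.\]

A rectangle of generation $j$ has the form $Q=\{|T|\leq1,\ |Y|\leq1\}$, where $T=(t-t_Q)/h_j$ and $Y=(y-y_Q)/w_j$. We write $\vartheta_Q=\arg(T+iY)$. For $m\geq1$, divide the band $B_m=\{m\ell\leq t\leq(m+1)\ell\}$ into $N$ squares of side $\ell$, and centre a rectangle of generation $0$ in each. A rectangle of generation $j<J$ has four children of generation $j+1$, centred in its four quarters.

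\textsl{Step 2: the phase.} Outside the rectangles of generation $J$ we define a real function $\varphi$ and a closed real $1$-form $\alpha$. In the band $B_m$ write $a_j=\min(\xi_m,\kappa_j)$, so that $a_0=\xi_m$ and $a_J=\kappa_J$. We shall arrange that
\begin{equation}\label{match}
d\varphi=-a_jdt,\qquad\alpha=\jp{a_j}dy+\mu_jd\vartheta_Q
\end{equation}
near the boundary of each rectangle $Q$ of generation $j$.

Outside generation $0$ we take $\varphi=\varphi_0(t)$ with $\varphi_0(0)=0$. On $\{|t|\leq\ell\}$, put $\varphi_0'=-\xi_0H_0(t/\ell)$ and $\alpha=\nu_0dy$. On $B_m$, take $\varphi_0'<0$ and
\[\jp{\varphi_0'}=\nu_{m-1}+\frac kNH_1(8(t/\ell-m)),\qquad\alpha=\nu_{m-1}dy+\mu_0\Gamma.\]
Here $\Gamma$ is closed and $\ell$-periodic in $y$. It equals $0$ near the left edge of the band, $Ndy$ near the right edge, and $Ndy+d\vartheta_Q$ near each $\pl Q$. Such a form exists because $N\ell=2\pi$ makes the periods compatible, and we obtain it by rescaling a fixed form.

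Let $Q$ have generation $j<J$ and children $Q'$. On $Q\setminus\bigcup Q'$ choose a closed form $\Gamma_Q$ equal to $d\vartheta_Q$ near $\pl Q$ and to $\frac14d\vartheta_{Q'}$ near each $\pl Q'$. Again the periods are compatible. In the coordinates $(T,Y)$ the possible shapes form a compact family, so $\Gamma_Q$ can be taken uniformly bounded, with all derivatives, in these coordinates. Fix an even $\chi\in C_0^\infty(-\frac12,\frac12)$, equal to $1$ on $[-\frac25,\frac25]$ and non-increasing on $\rr_+$. With $\chi_{Q'}=\chi((t-t_{Q'})/h_j)\chi((y-y_{Q'})/w_j)$, put
\begin{align*}
d\varphi&=-a_jdt+(a_j-a_{j+1})\sum_{Q'}d\big((t-t_{Q'})\chi_{Q'}\big),\\
\alpha&=\jp{a_j}dy-(\jp{a_j}-\jp{a_{j+1}})\sum_{Q'}d\big((y-y_{Q'})\chi_{Q'}\big)+\mu_j\Gamma_Q.
\end{align*}
This satisfies \eqref{match} for $Q$ and for its children.

\textsl{Step 3: the metric.} Put $\beta=\varphi_y/\varphi_t$ inside generation $0$ and $\beta=0$ elsewhere, and let
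\[g=(dt+\beta\,dy)^2+\jp{\varphi_t}^{-2}\alpha^2.\]
Then $d\varphi$ and $\alpha$ are orthogonal, with lengths $|\varphi_t|$ and $\jp{\varphi_t}$. So $\Theta=d\varphi+i\alpha$ satisfies $g^{-1}(\Theta,\Theta)=-1$. We claim that on $Q\setminus\bigcup Q'$
\begin{equation}\label{gest}
|\pl^p(g-g_0)|\leq C_p\,\omega(h_j)h_j^{-p},\qquad p\geq0.
\end{equation}
Let $\sigma=a_j-a_{j+1}\in[0,\omega(h_j)]$. The monotonicity of $\chi$ gives $\varphi_t\leq-a_{j+1}<0$. If $\sigma\neq0$, then $a_{j+1}=\kappa_{j+1}$ and $\sigma\leq\kappa_{j+1}/3$. Since $\varphi_y=O(\sigma h_j/w_j)=O(\sigma\kappa_{j+1})$, we get $\beta=O(\sigma)$. Next, $\jp{a_j}-\jp{a_{j+1}}\leq\sigma h_j/w_j$, so $\alpha=\jp{a_j}dy+O(\sigma+\eps_j)$. Also $\jp{\varphi_t}=\jp{a_j}+O(\sigma)$. These bounds persist under differentiation in $(T,Y)$, and $w_j\geq h_j$. This proves \eqref{gest}.

Outside generation $0$, both $\alpha$ and $\jp{\varphi_t}dy$ equal $\nu_mdy+O(k/N)$, with derivatives at scale $\ell$, so \eqref{gest} holds with $j=0$. In a rectangle $Q$ of generation $J$ we continue to use \eqref{match} on $Q\setminus\frac12Q$. There $g-g_0=O(\eps_J)$, and we cut this off so that $g=g_0$ on $\frac12Q$. Then \eqref{gest} holds with $j=J$.

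It follows that $g$ has modulus $C\omega$. Indeed, consider a segment of length $r$. At its points in pieces with $h_j\leq r$ we have $|g-g_0|\leq C\omega(r)$, and at all its other points $|\pl g|\leq C\omega(r)/r$. Moreover $|g-g_0|\leq C\omega(h_0)\to0$.

\textsl{Step 4: the solution.} Outside generation $J$ put $V=\exp(\la\varphi+i\la\int\alpha)$. This is single valued because $\la\nu_0\in\mathbb Z$ and $\la\mu_J=1$. It satisfies
\[(\Delta_g-\la^2)V=-\la(\operatorname{div}_g\Theta)V,\qquad|\pl^p\Theta|\leq C_{k,p}h_J^{-p}=C_{k,p}(\eps_J\la)^p.\]
Near the boundary of a rectangle $Q$ of generation $J$, formula \eqref{match} gives
\[V=c_Qe^{i\la y}\Psi,\qquad\Psi=\exp\big(-T+i\kappa_J^{-2}(\jp{\kappa_J}-1)Y+i\vartheta_Q\big).\]
We keep this formula outside $\frac12Q$, and on $\frac14Q$ we take
\[\Psi=T+iY+T^2.\]
In between, neither expression vanishes and both have winding number $1$. We interpolate by cutting off the logarithm of their quotient. As $w_J=\la h_J^2$, the function $V$ solves $\Delta_{g_0}V=\la^2V$ exactly on $\frac14Q$. On the rest of $Q$ we have $dV/V=i\la\,dy+O(\eps_J\la)$ and $g-g_0=O(\eps_J)$, and each derivative costs a factor $O(h_J^{-1})$.

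Let $U=\Re V$. Outside the rectangles $\frac14Q$ we have $|\Im(dV/V)|\geq c\la$, so $U^2+\la^{-2}|dU|^2\geq|V|^2/C_k$. Lemma \ref{exact} therefore applies with $C_0=C_k$ and $\eta=C_k\eps_J$. Since $4^{1/20}<8/7$,
\[\frac{\eps_J}{\omega(1/\la)}\leq C\eps_J\la^{1/20}\leq C_kN^{-9/10}\to0.\]
So the corrected metric still has modulus $C\omega$.

Finally $\varphi=\varphi_0+O(k\ell)$, and $-\varphi_0'(t)\geq k(t-\ell)_+/2\pi$ for $t\geq0$. Hence $\varphi\leq-kd^2/300\leq-3M$ for $|t|\geq d/4$ and large $N$. For $|t|\leq1/\la$, the function $U$ is a cosine in $y$ with amplitude at least $c$. This gives \eqref{goal}.\qed

\section{Continuation of the resolvent and proof of the theorems}

We return to the notation of Section 2. Under $z=s(n-s)$, the half-plane $\{\Im z>0\}$ corresponds to $\{\Re s>\frac n2,\ \Im s<0\}$; the other sign of $\Im s$ follows by complex conjugation. Continuing to a region \eqref{region} thus amounts to continuing from $\{\Im z>0\}$ to the discs $|z-\la^2|<e^{-C\la}$ for all large $\la$. The continuations to two such discs agree, since their intersection, if non-empty, is connected and meets $\{\Im z>0\}$.

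\begin{lem}\label{cont}
In cases \textup{(A)} and \textup{(B)}, for large $\la$, the operator $x^{3\delta}(P-z)^{-1}x^{3\delta}$ extends analytically to $|z-\la^2|<e^{-C\la}$, with norm at most $e^{C\la}$ from $L^2$ to $H^1$.
\end{lem}
\textsl{Proof}: let $z_1=\la^2+i\eps$ and $T(z)=(P_z-P_{z_1})G_{z_1}$. By \eqref{diff} and Proposition \ref{rad}, $T(z)$ is a holomorphic family of operators on $x^\delta L^2$ with norm at most $A|z-z_1|$, where $A=e^{C\la}$ does not depend on $\eps$. Take $\eps=1/(4A)$. Then
\[x^{3\delta}e^{iS_z}G_{z_1}(1+T(z))^{-1}e^{-iS_z}x^{3\delta}\]
is holomorphic for $|z-z_1|<1/(2A)$ and obeys the stated bound.

It remains to check that $G_z=G_{z_1}(1+T(z))^{-1}$ for $z$ close to $z_1$. For small $\eta>0$, the operator $x^{-\eta}Px^\eta$ is a small form perturbation of $P$. So there is $\eta\in(0,\delta)$, depending on $z_1$, such that $(P-z)^{-1}$ maps $x^\eta L^2$ to $x^\eta H^1$ for all $z$ near $z_1$. Let $h\in x^\delta L^2$ and $v=G_zh$. Since $|S_z-S_{z_1}|\leq Cr|z-z_1|$, we have $e^{iS_{z_1}}v\in H^1$ when $z$ is close enough to $z_1$. By Proposition \ref{rad} and \eqref{diff},
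\[h':=P_{z_1}v=h-(P_z-P_{z_1})v\in x^\delta L^2.\]
Hence $v=G_{z_1}h'$ and $(1+T(z))h'=h$.\qed\\

\textsl{Proof of Theorem \ref{main}}: by Proposition \ref{Qholds} we are in case (A). Lemma \ref{cont} holds for arbitrarily small $\delta$, so it gives the extension and the bound near the critical line for every positive power of $x$. In the rest of the region $\Re s\geq\frac n2+e^{-C|s|}$, and the bound follows from the spectral theorem.\qed\\

The converse follows the method of Tang and Zworski \cite{TZ}.

\begin{lem}\label{conv}
Assume \eqref{H}, and let $b=1_K$ be as in case \textup{(B)}. Then $bR(s)b$ extends meromorphically to a region \eqref{region}. If it is analytic in some region \eqref{region}, then the inequality in \textup{(Q)} holds for $K$.
\end{lem}
\textsl{Proof}: let $M(z)=ib(P-z)^{-1}b$ and $p=n+2$. Multiplication by $b$, as a map from $H^1$ to $L^2$, lies in the Schatten class of order $p$. By Lemma \ref{cont}, $M$ is holomorphic with $\|M\|_p\leq A$ for $|z-\la^2|<1/A$, where $A=e^{C\la}$. For $\Im z>0$ the resolvent identity gives
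\begin{equation}\label{cayley}
(1+M(z))^{-1}=1-ib(\Delta_g-z)^{-1}b.
\end{equation}
The first assertion follows from the analytic Fredholm theorem.

Under the hypothesis of the second, $1+M$ is invertible in the whole disc after we increase $C$. The regularized determinant $D(z)=\det_p(1+M(z))$ then has no zeros. It satisfies (see \cite[XI.9]{DS})
\[|D|+|D|\,\|(1+M)^{-1}\|\leq e^{CA^p}.\]
At $z=\la^2+i/(2A)$, formula \eqref{cayley} shows that the eigenvalues $m_j$ of $M$ satisfy $|1+m_j|\geq1/(3A)$. Since $\sum|m_j|^p\leq A^p$, the product defining $D$ gives $\log|D|\geq-CA^p\log A$ at that point. Harnack's inequality for $CA^p-\log|D|$ now yields, for large $\la$,
\[\log\|(1+M(z))^{-1}\|\leq N:=A^{p+1},\qquad|z-\la^2|\leq1/(2A).\]
Put $\zeta=z-\la^2$ and consider the subharmonic function
\[\log\|(1+M(z))^{-1}\|+N^3\Im\zeta-32A^2N\Re(\zeta^2)\]
on the rectangle $|\Re\zeta|\leq1/(4A)$, $-N^{-2}\leq\Im\zeta\leq N^{-3}$. It is at most $1$ on the bottom and on the vertical sides. By \eqref{cayley} it is at most $\log(1+N^3)+2$ on the top. The maximum principle gives
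\[\|b(\Delta_g-\la^2-i\eps)^{-1}b\|\leq CN^3,\qquad0<\eps\leq N^{-3}.\]
If $v\in\Dom(\Delta_g)$ is supported in $K$, it follows that $\|v\|\leq CN^3\|(\Delta_g-\la^2-i\eps)v\|$. Let $\eps\to0$.\qed\\

\textsl{Proof of Theorem \ref{sharp}}: start from $dt^2+f(t)^2|dy|^2$ on $\rr\times\TT^n$, where $f>0$ is smooth, $f=1$ for $|t|\leq2$, and $f=e^{|t|}$ for $|t|\geq3$. This metric is asymptotically hyperbolic and has curvature $-1$ for $|t|\geq3$. Choose disjoint intervals in $(0,1)$, indexed by the integers $M\geq2$. Over each of them add a translate of the perturbation given by Proposition \ref{quasi}. The supports are disjoint, so the sum of the perturbations has modulus $2C_*\omega$.

For the resulting metric, the inequality in (Q) fails for every compact $K$ containing $[0,1]\times\TT^n$. Take $K$ to contain $X_2$ as well. By Lemma \ref{conv}, $1_KR(s)1_K$ is meromorphic in a region \eqref{region}, and for every large $j$ it has a pole $s_j$ in the region \eqref{region} with $C_1=C_2=j$. These poles also rule out an analytic extension of $x^\delta R(s)x^\delta$.\qed

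\end{document}
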